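\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Shell corrections and symmetry breaking in the optimization of sums and Riesz means of Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convex planar domains of given area which minimize the sum of the first $N$ Dirichlet eigenvalues, or maximize the Riesz mean $\sum_j(k^2-\lambda_j)_+^\gamma$. They are known to converge to a disk. For $1\le\gamma<3/2$ we prove a trace formula for deformations of the disk whose amplitude is any fixed number of wavelengths. We deduce that, for every large $k$, the optimal Riesz mean exceeds that of the disk by at least $k^{\gamma+1/2}(\sup E-E(k)-o(1))$, where $E$ is an explicit almost periodic sum over the closed billiard orbits. The competitor is a disk with one small bump. We also show that, outside sets of arbitrarily small density, the disk misses the optimal Riesz mean by at least $ck^{\gamma+1/2}$ and the optimal sum by at least $cN^{3/4}$.
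\end{abstract}

\section{Introduction}

In the simplest models of nuclei and metal clusters, independent fermions occupy a cavity which can change its shape but not its volume. Two effects then compete. The surface energy favours a round cavity. The shell correction, an oscillating term produced by closed billiard orbits \cite{BB}, may favour a deformed one, see e.g. \cite{Cr,PMBU}. In the plane this leads to the following problems of spectral geometry. Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the Dirichlet eigenvalues of $\Omega\subset\R^2$, and put
\[
S_N(\Omega)=\sum_{j=1}^N\lambda_j(\Omega),\qquad
R_\gamma(\Omega,k)=\sum_j\big(k^2-\lambda_j(\Omega)\big)_+^\gamma .
\]
With $\Omega$ ranging over the convex domains of area $\pi$, define
\begin{equation}\label{prob}
I(N)=\inf_\Omega S_N(\Omega),\qquad M_\gamma(k)=\sup_\Omega R_\gamma(\Omega,k).
\end{equation}
We write $B$ for the unit disk.

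The asymptotic study of extremal sums was begun by Freitas \cite{Fr}. Larson \cite{La} and Frank and Larson \cite{FL1,FL2} proved that, for $\gamma>0$, the maximizers in (\ref{prob}) converge to a disk and
\begin{equation}\label{FL}
0\le M_\gamma(k)-R_\gamma(B,k)=o(k^{2\gamma+1})\quad\text{as } k\to\infty;
\end{equation}
see also the survey \cite{FL3}. In another direction, Berger \cite{Be} used second order perturbation theory to show that the disk locally minimizes $\lambda_j$ only for $j=1,3$. Very recently, Baur \cite{Ba} derived second order expansions of $S_N$ at the disk and the ball.

These works leave open how far the optimal values are from those of the disk. In particular, do they have the same shell correction? The error in (\ref{FL}) is far too large to decide this. An expansion at fixed $N$ can detect an instability, but it does not tell how much is gained as $N\to\infty$. We show that the answer is negative for sums and for Riesz means of order $1\le\gamma<3/2$.

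Let $\PP$ be the set of coprime pairs $(p,q)$ with $1\le q<p$. Such a pair labels a family of closed billiard orbits in $B$ with $p$ vertices and length
\[
L_{pq}=2p\beta_{pq},\qquad \beta_{pq}=\sin(\pi q/p).
\]
For $1\le\gamma<3/2$ define
\begin{equation}\label{Epq}
E_{pq}(x)=\frac{\Gamma(\gamma+1)}{\sqrt\pi}\,\beta_{pq}^{\frac12-\gamma}\sum_{r=1}^\infty
\frac{\cos\big(r(L_{pq}x+\frac{\pi p}2)-\frac{\pi\gamma}2-\frac\pi4\big)}{(rp)^{\gamma+3/2}},
\qquad E=\sum_{\PP}E_{pq}.
\end{equation}
Since $\gamma<3/2$,
\begin{equation}\label{Ebound}
\sum_q\|E_{pq}\|_\infty\le Cp^{-\gamma-\frac12}.
\end{equation}
Thus $E$ is uniformly almost periodic with mean zero. It is not identically zero, because the frequency $4$ occurs only once. Hence $E^*:=\sup E>0$.

For a function $h$ on $\T=\R/2\pi\Z$, let $\langle h\rangle$ be its mean and set
\[
h_p(\theta)=\frac1p\sum_{n=1}^ph\Big(\theta+\frac{2\pi n}p\Big),\qquad
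\G_h(k)=\sum_{\PP}\Big(\big\langle E_{pq}(k+h_p)\big\rangle-E_{pq}(k)\Big).
\]
If $h$ is a real trigonometric polynomial with $\langle h\rangle=0$, the last sum is finite. For small $\eps$ the domain
\[
\Omega_h(\eps)=\{re^{i\theta}:\ r^2<1+2\eps h(\theta)\}
\]
is then smooth and convex, with area $\pi$. Our basic estimate is as follows.

\begin{thm}\label{thmA}
Let $1\le\gamma<3/2$, and let $h$ be a real trigonometric polynomial with $\langle h\rangle=0$. Then, as $k\to\infty$, uniformly in $t\in[0,2]$,
\begin{equation}\label{main}
R_\gamma\big(\Omega_h(t/k),k\big)-R_\gamma(B,k)=k^{\gamma+\frac12}\big(\G_{th}(k)+o(1)\big).
\end{equation}
\end{thm}

The rule behind (\ref{main}) is that each family of orbits is weighted by the average of its perturbed phase. It is known formally in physics, see Creagh \cite{Cr} and also \cite{Pa,PMBU}. A proof has to deal with glancing rays and arbitrarily long orbits. It also has to show that the shifts of the eigenvalues far below $k^2$ cancel. The bound $\gamma<3/2$ has a simple meaning: the perimeter of $\Omega_h(t/k)$ is $2\pi+O(k^{-2})$, which changes the second Weyl term by $O(k^{2\gamma-1})$.

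There is no smallness assumption on $h$ in Theorem \ref{thmA}. This lets us change the radius by many wavelengths and restore the area by a bump concentrated near one boundary point. Most short orbits miss the bump, so the shell correction can be tuned to its best value.

\begin{thm}\label{thmB}
Let $1\le\gamma<3/2$. Then, as $k\to\infty$,
\begin{equation}\label{B1}
M_\gamma(k)\ge R_\gamma(B,k)+k^{\gamma+\frac12}\big(E^*-E(k)-o(1)\big).
\end{equation}
Moreover, with $\gamma=1$ in (\ref{Epq}), as $N\to\infty$,
\begin{equation}\label{B2}
I(N)\le S_N(B)-(4N)^{\frac34}\big(E^*-E(2\sqrt N+1)-o(1)\big).
\end{equation}
\end{thm}

So the disk can be a maximizer along a sequence $k_n\to\infty$ only if $E(k_n)\to E^*$, whether or not it is locally optimal. A second choice of $h$ in Theorem \ref{thmA} gives a gain of the same order for most values of the parameter.

\begin{cor}\label{cor}
Let $1\le\gamma<3/2$ and $\delta>0$. There exists $c>0$ such that
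\begin{description}
\item[(i)] $M_\gamma(k)\ge R_\gamma(B,k)+ck^{\gamma+1/2}$ for all $k$ outside a subset of $(0,\infty)$ of upper density at most $\delta$;
\item[(ii)] $I(N)\le S_N(B)-cN^{3/4}$ for all $N$ outside a set of integers of upper density at most $\delta$.
\end{description}
\end{cor}

Theorem \ref{thmB} and Corollary \ref{cor} remain true if convexity is dropped from (\ref{prob}). They are one-sided: we do not prove a matching bound over all convex domains. Nor do we decide whether the disk is optimal for infinitely many $N$.

We now collect the classical facts that will be used. Debye's formulas \cite[Ch.~VIII]{Wa} state that, for integers $\ell=x\cos\alpha$ with $\alpha$ in a compact subset of $(0,\pi)$, and with $\Theta=x\sin\alpha-\ell\alpha-\pi/4$,
\begin{equation}\label{debye}
\big(J_\ell(x),J_\ell'(x)\big)=\Big(\frac2{\pi x\sin\alpha}\Big)^{\frac12}
\Big((\cos\Theta,\,-\sin\alpha\sin\Theta)+O(x^{-1})\Big).
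\end{equation}
The disk satisfies the two-term Weyl law \cite{KF}
\begin{equation}\label{weyl}
\#\{j:\lambda_j(B)<k^2\}=\tfrac14(k-1)^2+o(k).
\end{equation}
For a smooth planar domain and $v\in H^2\cap H^1_0(\Omega)$, Rellich's identity reads
\begin{equation}\label{rellich}
\int_{\partial\Omega}(\mathbf x\cdot n)|\partial_nv|^2ds
=2\,\mathrm{Re}\int_\Omega\Delta v\;\mathbf x\cdot\nabla\bar v\,d\mathbf x .
\end{equation}
Finally, along an analytic family of smooth domains, the eigenvalues and orthonormal eigenfunctions can be chosen analytic in the parameter \cite[Ch.~VII]{Ka}. They obey Hadamard's formula $\dot\lambda=-\int_{\partial\Omega}|\partial_nu|^2V\,ds$, where $V$ is the normal velocity \cite[\S2.5]{He}.

On $\T$ we write $(f,g)=\langle f\bar g\rangle$, $\|f\|^2=(f,f)$, $e_\ell=e^{i\ell\theta}$ and $\hat f(\ell)=(f,e_\ell)$. We denote by $\A$ the Banach algebra with norm $\sum_ne^{|n|}|\hat f(n)|$. On $\R$ we write $\tilde\varphi(\tau)=\int\varphi(y)e^{i\tau y}dy$, and call the support of $\tilde\varphi$ the spectrum of $\varphi$.

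Section 2 contains estimates for the boundary values of eigenfunctions and the proof of Theorem \ref{thmA}. In Section 3 we construct the competitors and prove Theorem \ref{thmB} and Corollary \ref{cor}. An estimate for smooth spectral averages is proved in the Appendix.

\section{Energy estimates: Proof of Theorem \ref{thmA}}

We shall differentiate the Riesz mean in $t$, and show that only angular momenta within $O(\sqrt k)$ of finitely many resonant values contribute. Decompositions into resonant and non-resonant zones are familiar from periodic Schr\"odinger operators \cite{PS} and from semiclassical measures on the disk \cite{ALM}.

Fix $\gamma$, $h$, and an integer $d\ge2$ not smaller than the degree of $h$. Let $\PP_d=\{(p,q)\in\PP:p\le d\}$. Throughout, $k$ is large and all estimates are uniform in $t\in[0,2]$. The boundary of $\Omega=\Omega_h(t/k)$ is $r=\varrho(\theta)$, its arclength is $\sigma(\theta)d\theta$, and
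\begin{equation}\label{rho}
\varrho=1+th/k+O(k^{-2}),\qquad \sigma=1+O(k^{-1})\quad\text{in }\A .
\end{equation}
Let $u_j$ be real orthonormal eigenfunctions of $\Omega$, and put
\[
x_j=\sqrt{\lambda_j(\Omega)},\qquad w_j(\theta)=\sqrt\pi\,x_j^{-1}\partial_nu_j\big(\varrho(\theta)e^{i\theta}\big).
\]
Since $V\,ds=k^{-1}h\,d\theta$, Hadamard's formula becomes
\begin{equation}\label{had}
\frac{dx_j}{dt}=-\frac{x_j}k\,(hw_j,w_j).
\end{equation}
By domain monotonicity, $x_1\ge2$ and $\#\{j:x_j\le x\}\le Cx^2$.

Part (i) of the first lemma is the quasi-orthogonality estimate of Barnett and Hassell \cite{BH}. We include its proof because we need it uniformly in $\Omega$.

\begin{lem}\label{le1}
\begin{description}
\item[(i)] $\|w_j\|=1+O(k^{-1})$, and $\sum_{|x_j-x|\le1}|(f,w_j)|^2\le C\|f\|^2$ for all $x\ge0$ and $f\in L^2(\T)$.
\item[(ii)] If $k/2\le x_j\le2k$, then $\sum_{|\ell|\ge3k}|\hat w_j(\ell)|^2\le C/k$. A subinterval of $[k/2,2k]$ of length $2$ contains at most $Ck$ of the $x_j$.
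\end{description}
\end{lem}

\noindent{\bf Proof.} {\bf (i):} The first claim is (\ref{rellich}) for $v=u_j$. Now let $v=\sum c_ju_j$, summed over $|x_j-x|\le1$. Both $(\Delta+x^2)v$ and $\nabla v$ have $L^2$ norm at most $C(1+x)\|c\|_{\ell^2}$. Writing $\Delta v=-x^2v+(\Delta+x^2)v$ in (\ref{rellich}), we get $\|\sum c_jx_jw_j\|\le C(1+x)\|c\|_{\ell^2}$. Since $1+x\le 2x_j$, the second claim follows by duality.

{\bf (ii):} Pull $u_j$ back to $B$ by a diffeomorphism which preserves $\theta$ and is $O(1/k)$-close to the identity in $C^2$. The resulting function $u$ has $\|u\|_{H^2}\le Ck^2$, so $\|(\Delta+x_j^2)u\|_{L^2}\le Ck$. Let $v$ be the part of $u$ with angular frequencies $|\ell|\ge3k$. On such functions the Dirichlet Laplacian of $B$ is at least $9k^2$, while $x_j^2\le4k^2$. Hence $\|\Delta v\|_{L^2}\le Ck$ and $\|\nabla v\|_{L^2}\le C$, and (\ref{rellich}) gives $\|\partial_rv(1,\cdot)\|^2\le Ck$. This proves the first claim, because $w_j=(1+O(1/k))\sqrt\pi x_j^{-1}\partial_ru(1,\cdot)$.

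It follows that $\sum_{|\ell|<3k}|\hat w_j(\ell)|^2\ge1/2$. Summing over $j$ and using (i) with $f=e_\ell$ gives the second claim. \qed\\

We need a simple consequence of Bessel's equation. Put $\mathbf J_\ell=(J_\ell(x),J_\ell'(x))$ and
\[
Y(\xi,\tau)=\Big(\frac{\sin(\tau\sqrt{1-\xi^2})}{\sqrt{1-\xi^2}},\ -\cos(\tau\sqrt{1-\xi^2})\Big),
\]
an entire function of $(\xi,\tau)$. Let $k/2\le x\le2k$ and $|\ell|\le9k$, and let $\tau$ range over a fixed complex disk. The equation for $J_\ell(x+\tau)$ differs from $y''+(1-\ell^2/x^2)y=0$ by coefficients of size $O(1/k)$. Therefore
\begin{equation}\label{ode}
J_\ell(x+\tau)=\det\big[Y(\ell/x,\tau)+O(k^{-1}),\ \mathbf J_\ell\big].
\end{equation}
The error is holomorphic in $\tau$, and real for real $\tau$. By Cauchy's estimates we may differentiate (\ref{ode}) in $\tau$. We may also replace $\tau$ by an element of a bounded subset of $\A$, and the error is then $O(1/k)$ in $\A$.

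Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\sqrt k\le D\le k^{4/5}$ define
\[
\chi^D_\ell=\sum_{\PP_d}\chi\Big(\frac{\ell-k\cos(\pi q/p)}D\Big),\qquad
\mu_{j\ell}(f)=(fe_\ell,w_j)(w_j,e_\ell).
\]
The terms of $\chi_\ell^D$ have disjoint supports, and $\sum_\ell\mu_{j\ell}(h)=(hw_j,w_j)$. The next lemma removes the non-resonant values of $\ell$, including the glancing ones.

\begin{lem}\label{le2}
If $|x_0-k|\le\sqrt k/3$ and $\sqrt k\le D\le k^{4/5}$, then
\[
\sum_{|x_j-x_0|\le1}\Big|(hw_j,w_j)-\sum_\ell\chi^D_\ell\mu_{j\ell}(h)\Big|\le\frac{Ck}D .
\]
\end{lem}

\noindent{\bf Proof.} Since $\langle h\rangle=0$, it suffices to estimate $\sum_\ell(1-\chi_\ell^D)\mu_{j\ell}(e_m)$ for $0<|m|\le d$. Fix $j$ and write $x=x_j$, $w=w_j$, so that $\mu_{j\ell}(e_m)=\hat w(\ell)\overline{\hat w(\ell+m)}$.

Apply Green's formula to $u_j$ and $J_\ell(xr)e_{-\ell}$. It gives $(w,\sigma J_\ell(x\varrho)e_\ell)=0$. Expand
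\[
Y\big(\xi,txh(\theta)/k\big)=\sum_nY_n(\xi)e_n(\theta).
\]
For bounded $\xi$ we have $|Y_n|+|Y_n'|\le Ce^{-|n|}$. By (\ref{rho}) and (\ref{ode}), for $|\ell|\le9k$ we obtain $\det[X_\ell,\mathbf J_\ell]=0$, where
\[
X_\ell=\sum_n\Big(\overline{Y_n(\ell/x)}+O(e^{-|n|}k^{-1})\Big)\hat w(\ell+n)\in\mathbb C^2 .
\]
So $X_\ell$ is a complex multiple of the nonzero real vector $\mathbf J_\ell$.

The recurrence relations for Bessel functions give $\mathbf J_{\ell+m}=(\mathsf T(\ell/x)^m+O(1/k))\mathbf J_\ell$ where, for $\xi=\cos\alpha$,
\[
\mathsf T(\xi)=\begin{pmatrix}\xi&-1\\1-\xi^2&\xi\end{pmatrix},\quad
\mathsf T(\xi)^m=\begin{pmatrix}\cos m\alpha&-P_m\\(1-\xi^2)P_m&\cos m\alpha\end{pmatrix},\quad
P_m(\xi)=\frac{\sin m\alpha}{\sin\alpha}.
\]
These are polynomial identities in $\xi$, so they hold also for $|\xi|\ge1$. It follows that
\[
\det\big[\overline{X_{\ell+m}},\ (\mathsf T(\ell/x)^m+O(1/k))X_\ell\big]=0\qquad(|\ell|\le8k).
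\]
With $K_{nn'}=\det[Y_{n'},\mathsf T^m\overline{Y_n}]$, this yields
\begin{equation}\label{inv}
\Big|\sum_{n,n'}K_{nn'}(\ell/x)\,\hat w(\ell+n)\overline{\hat w(\ell+m+n')}\Big|
\le\frac Ck\sum_ne^{-|n|}|\hat w(\ell+n)|^2 .
\end{equation}
A direct computation gives $\det[Y,\mathsf T^mY]=P_m(\xi)$ for every $\tau$. Taking Fourier coefficients in $\theta$, we find
\begin{equation}\label{Ksum}
\sum_{n'-n=\nu}K_{nn'}(\xi)=\begin{cases}P_m(\xi),&\nu=0,\\0,&\nu\ne0.\end{cases}
\end{equation}

The zeros of $P_m$ are simple, and are of the form $\cos(\pi q/p)$ with $(p,q)\in\PP_d$. Set
\[
g_\ell=\frac{(1-\chi^D_\ell)\,\chi(\ell/4k)}{P_m(\ell/x)},\qquad
\eps_\ell=\sum_{\PP_d}\frac k{(D+|\ell-k\cos(\pi q/p)|)^2},
\]
with $g_\ell=0$ when the numerator vanishes. Since $|x-k|\le D/2$, we have
\[
k^{-1}|g_\ell|+|g_{\ell+1}-g_\ell|\le C\eps_\ell,\qquad \eps_{\ell+n}\le(1+|n|)^2\eps_\ell .
\]
Consequently
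\[
\big|g_{\ell-n}K_{nn'}((\ell-n)/x)-g_\ell K_{nn'}(\ell/x)\big|\le C(1+|n|)^3e^{-|n|-|n'|}\eps_\ell .
\]
Multiply the sum on the left of (\ref{inv}) by $g_\ell$, add over $\ell$, and replace $\ell$ by $\ell-n$. The last estimate and (\ref{Ksum}) give
\[
\Big|\sum_\ell(1-\chi^D_\ell)\chi(\ell/4k)\,\mu_{j\ell}(e_m)\Big|\le C\sum_\ell\eps_\ell|\hat w_j(\ell)|^2 .
\]
By Lemma \ref{le1}(i), the sum of the right side over $j$ is at most $C\sum_\ell\eps_\ell\le Ck/D$. By Lemma \ref{le1}(ii), removing the factor $\chi(\ell/4k)$ costs $O(1)$ in total. \qed\\

We next prove a trace formula for a single non-glancing $\ell$. Fix $c_0$ with $\cos(\pi/d)<c_0<1$. For $|\ell|\le c_0k$ let
\[
\alpha=\arccos(\ell/k),\qquad\beta=\sin\alpha,\qquad\Theta=k\beta-\ell\alpha-\pi/4,
\]
and define a unitary operator on $L^2(\T)$, which describes one reflection, by
\[
U_\ell f(\theta)=-e^{2i\Theta}e^{it\beta(h(\theta)+h(\theta-2\alpha))}f(\theta-2\alpha).
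\]
The operators $U_\ell$ are uniformly bounded on $\A$. Fix $s\ge1$, independent of $k$, $\ell$ and $t$, such that $e^{-2s\beta}\|U_\ell\|_{\A\to\A}\le1/2$.

\begin{lem}\label{le3}
Let $f$ be a trigonometric polynomial and $|\ell|\le c_0k$. Let $\varphi$ be a Schwartz function with compact spectrum, and define $\phi$ by $\tilde\phi(\tau)=e^{s|\tau|}\tilde\varphi(\tau)$. Then, with $C$ independent of $\varphi$, $k$ and $\ell$,
\begin{equation}\label{trace}
\Big|\sum_j\varphi(x_j-k)\mu_{j\ell}(f)-\frac\beta\pi\sum_{n\in\Z}\tilde\varphi(2n\beta)\langle U_\ell^nf\rangle\Big|
\le C\int|\phi(y)|\min\Big\{1,\frac{y^2+\log k}k\Big\}dy .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $|y|\le\sqrt k$, and put
\[
z=k+y+is,\quad \eta=(1+y^2)/k,\quad \Psi=\Theta+\beta(y+is),\quad \omega=e^{2i\beta(y+is)} .
\]
Let $|n|\le k^{1/4}$. We apply (\ref{debye}) with order $\ell+n$ at $x=k+y$, and expand its phase and amplitude about $(\ell,k)$. We then apply (\ref{ode}) with $\tau=z\varrho-x=is+th+O(\eta)$. With $b=(2/\pi k\beta)^{1/2}$ we get, uniformly in $\theta$,
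\begin{align*}
b^{-1}J_{\ell+n}(z\varrho)&=\cos(\Psi-n\alpha+t\beta h)+O\big(\eta(1+n^2)\big),\\
b^{-1}J'_{\ell+n}(z\varrho)&=-\beta\sin(\Psi-n\alpha+t\beta h)+O\big(\eta(1+n^2)\big).
\end{align*}
By the choice of $s$, the function $g=e^{it\beta h}(1-\omega U_\ell)^{-1}f$ is bounded in $\A$. Define
\[
v_f=\frac{2e^{i\Psi}}b\sum_{|n|\le k^{1/4}}\hat g(n)e^{-in\alpha}J_{\ell+n}(zr)e_{\ell+n}.
\]
Then $(\Delta+z^2)v_f=0$. On $\partial\Omega$ we have $\partial_n=(1+O(1/k))\partial_r+O(1/k)\partial_\theta$, and so
\[
v_f=fe_\ell+O(\eta),\qquad k^{-1}\partial_nv_f=-i\beta(\mathcal Kf)e_\ell+O(\eta),
\]
where $\mathcal K=(1+\omega U_\ell)(1-\omega U_\ell)^{-1}$. Note that
\[
\tfrac12\big((\mathcal K+\mathcal K^*)f,1\big)=\sum_{n\in\Z}e^{2in\beta y-2|n|\beta s}\langle U_\ell^nf\rangle=:Z(y).
\]

We compute $\int_\Omega v_f\bar v_1$ in two ways. By Green's formula,
\[
(z^2-\bar z^2)\int_\Omega v_f\bar v_1=\int_{\partial\Omega}\big(v_f\,\partial_n\bar v_1-\bar v_1\,\partial_nv_f\big)
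=4\pi ik\beta Z(y)+O(k\eta),
\]
so the integral equals $\pi\beta Z(y)/s+O(\eta)$. Green's formula also gives
$\int_\Omega v_fu_j=2\sqrt\pi\,x_j(z^2-x_j^2)^{-1}(\sigma v_f,w_j)$. Hence, by Parseval's identity,
\[
\int_\Omega v_f\bar v_1=\pi\sum_j\frac{4x_j^2}{|z+x_j|^2}\,\frac{(\sigma v_f,w_j)(w_j,\sigma v_1)}{|z-x_j|^2}.
\]
By Lemma \ref{le1}(i), replacing $\sigma v_f$ and $\sigma v_1$ by $fe_\ell$ and $e_\ell$ costs $O(\eta)$. The first fraction is $1+O(\min\{1,|z-x_j|/k\})$, so replacing it by $1$ costs $O(k^{-1}\log k)$. In terms of the Poisson kernel $\Pi(y)=s/(\pi(y^2+s^2))$, we have shown that
\[
\sum_j\Pi(x_j-k-y)\mu_{j\ell}(f)=\frac\beta\pi Z(y)+O\Big(\min\Big\{1,\frac{y^2+\log k}k\Big\}\Big).
\]
This holds also for $|y|>\sqrt k$, since the sum and $Z$ are bounded on $\R$. Multiply by $\phi(y)$ and integrate. As $\phi*\Pi=\varphi$, we obtain (\ref{trace}). \qed\\

Test functions which vary on a larger scale are handled by the next lemma, whose proof is in the Appendix.

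\begin{lem}\label{le4}
Let $k^{1/5}\le W\le k$. Let $f$ be an even function with spectrum in $[-1/W,1/W]$ such that
$|f^{(n)}(x)|\le C_{n\nu}W^{-n}(1+||x|-k|/W)^{-\nu}$ for all $n,\nu\ge0$. Then
\[
\Big|\sum_jf(x_j)-\sum_jf\big(\sqrt{\lambda_j(B)}\big)\Big|\le C\,(kW^{-4}+W^{-1})\log k,
\]
where $C$ depends only on $h$ and the constants $C_{n\nu}$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{thmA}.} For a function $f$ write
$\Delta[f]=\sum f(x_j)-\sum f(\sqrt{\lambda_j(B)})$. We must evaluate $\Delta[F]$ for $F(x)=(k^2-x^2)_+^\gamma$.

Let $\rho$ be a real even Schwartz function with spectrum in $[-1,1]$ and $\tilde\rho=1$ on $[-1/2,1/2]$. Put $\rho_W=W^{-1}\rho(\cdot/W)$. Fix a power of two $W_0>(1-c_0^2)^{-1/2}$, and let $W_1$ be the power of two in $(k/2,k]$. Summing over powers of two, we have $F=G+\sum_{W_0\le W\le W_1}F_W$, where
\[
G=F-F*\rho_{W_0},\qquad F_W=F*(\rho_W-\rho_{2W})\ \ (W<W_1),\qquad F_{W_1}=F*\rho_{W_1}.
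\]
Away from $\pm k$ we have $|F^{(n)}(x)|\le C_nk^\gamma||x|-k|^{\gamma-n}$, and all moments of $\rho$ of positive order vanish. Subtracting a Taylor polynomial of $F$ at $x$ when $||x|-k|>W$, we obtain
\begin{equation}\label{FW}
|F_W^{(n)}(x)|\le C_{n\nu}(kW)^\gamma W^{-n}\big(1+||x|-k|/W\big)^{-\nu}.
\end{equation}

\emph{Step 1: the scales $W>k^{1/5}$.} By Lemma \ref{le4} and $\gamma<3/2$,
\begin{equation}\label{step1}
\sum_{W>k^{1/5}}|\Delta[F_W]|\le C\big(k^{\gamma+\frac{\gamma+1}5}+k^{2\gamma-1}\big)\log^2k=o(k^{\gamma+\frac12}).
\end{equation}

In the remaining terms we replace $F$ by $F(x)\vartheta(x/k)$, where $\vartheta$ is smooth, vanishes on $(-\infty,-3/4]$ and equals $1$ on $[-1/2,\infty)$. On $x\ge0$ this changes $G$, and $F_W$ for $W\le k^{1/5}$, by $O((k+x)^{-\nu})$ for every $\nu$, which is negligible. After the change, (\ref{FW}) holds with $|x-k|$ in place of $||x|-k|$.

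For $f=G$ or $f=F_W$, formula (\ref{had}) gives, for almost every $t$,
\begin{equation}\label{had2}
\frac d{dt}\Delta[f]=-\sum_j\frac{x_j}kf'(x_j)(hw_j,w_j).
\end{equation}
The corner of $G$ at $k$, present when $\gamma=1$, is harmless: an analytic branch $x_j(t)$ is either constant or equal to $k$ for finitely many $t$. In Steps 2 and 3 the terms with $|x_j-k|>\sqrt k/4$ are negligible, by rapid decay and the bound $\sum_\ell|\mu_{j\ell}(h)|\le C$. So Lemma \ref{le2} is applicable.

\emph{Step 2: the scales $W_0\le W\le k^{1/5}$.} We can write
\[
(x/k)F_W'(x)=k^\gamma W^{\gamma-1}\varphi(x-k),\qquad\varphi=\varphi_1(\cdot/W),
\]
where $\varphi_1$ lies in a bounded subset of the Schwartz space and has spectrum in $\{1/4\le|\tau|\le1\}$. The function $\phi$ of Lemma \ref{le3} has the same form as $\varphi$. By the choice of $W_0$, $\tilde\varphi(2n\beta)=0$ for all $n\in\Z$. Lemmas \ref{le2} and \ref{le3} with $D=k^{4/5}$ therefore give
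\[
\Big|\sum_j\varphi(x_j-k)(hw_j,w_j)\Big|\le CW\Big(\frac kD+D\,\frac{W^2+\log k}k\Big)\le CWk^{\frac15}.
\]
Integrating (\ref{had2}) and summing over $W$, we get
\begin{equation}\label{step2}
\sum_{W\le k^{1/5}}|\Delta[F_W]|\le Ck^{\gamma+\frac{\gamma+1}5}=o(k^{\gamma+\frac12}).
\end{equation}

\emph{Step 3: the singular part.} Put
\[
\psi_k(y)=-k^{-\gamma}(1+y/k)G'(k+y),\qquad \psi_0(y)=-\frac d{dy}(-2y)_+^\gamma,\qquad\psi=\psi_0-\psi_0*\rho_{W_0}.
\]
As in (\ref{FW}), $|\psi_k(y)|+|\psi(y)|\le C_\nu(1+|y|)^{-\nu}$. Also $\psi_k\to\psi$ uniformly on bounded sets, if we use right derivatives at the corner. Hence $\sup_y(1+y^2)|\psi_k-\psi|\to0$. Moreover,
\begin{equation}\label{psihat}
\tilde\psi(\tau)=2^\gamma\Gamma(\gamma+1)(i\tau)^{-\gamma}\big(1-\tilde\rho(W_0\tau)\big).
\end{equation}

Fix $A\ge1$, take $D=A\sqrt k$, and consider the measures
\[
\nu^A_f=k^{-\frac12}\sum_\ell\chi_\ell^D\sum_j\mu_{j\ell}(f)\,\delta_{x_j-k}.
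\]
By Lemma \ref{le1}(i), $|\nu_h^A|$ has mass at most $CA$ on each unit interval. So (\ref{had2}) and Lemma \ref{le2} give
\begin{equation}\label{reduce}
k^{-\gamma-\frac12}\frac d{dt}\Delta[G]=\int\psi\,d\nu_h^A+O(A^{-1})+o(1).
\end{equation}

Let $(p,q)\in\PP_d$ and $\ell=k\cos(\pi q/p)+u\sqrt k$ with $|u|\le2A$. Since $\partial_\ell\Theta=-\alpha$ and $\partial_\ell^2\Theta=1/(k\beta)$,
\[
-e^{2i\Theta}=i\,e^{2ik\beta_{pq}}\,e^{-2\pi i\ell q/p}\,e^{iu^2/\beta_{pq}}+o(1).
\]
For fixed $n$ we may replace $(\alpha,\beta)$ by $(\pi q/p,\beta_{pq})$ in the rest of $U_\ell^nf$, with error $o(1)$. We then sum over $\ell$, obtaining a Riemann sum in $u$. The factor $e^{-2\pi in\ell q/p}$ makes this sum tend to zero unless $n=rp$ with $r\in\Z$. In that case the rotation is trivial, and the factors containing $h$ multiply to $e^{irL_{pq}th_p}$.

For a fixed Schwartz function $\varphi$ with compact spectrum we have $|\phi(y)|\le C/(1+y^2)$, so the right side of (\ref{trace}) is $O(k^{-1/2})$. We conclude that
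\begin{equation}\label{core}
\int\varphi\,d\nu_f^A=\sum_{\PP_d}\frac{\beta_{pq}}\pi\sum_{r\in\Z}\tilde\varphi(rL_{pq})\,
\mathcal F_A\Big(\frac{rp}{\beta_{pq}}\Big)\,i^{rp}\big\langle fe^{irL_{pq}(k+th_p)}\big\rangle+o(1),
\end{equation}
where $\mathcal F_A(b)=\int\chi(u/A)e^{ibu^2}du$. For $b\neq0$,
\begin{equation}\label{fresnel}
|\mathcal F_A(b)|\le C|b|^{-\frac12},\qquad
\lim_{A\to\infty}\mathcal F_A(b)=(\pi/|b|)^{\frac12}e^{i\pi\,\mathrm{sgn}(b)/4}.
\end{equation}

We claim that (\ref{core}) holds also for $\varphi=\psi$ and $f=h$. The series then converges absolutely, by (\ref{psihat}) and (\ref{fresnel}). For large $T$, homogeneity of $\psi_0$ gives
\[
(\psi-\psi*\rho_{1/T})(y)=T^{1-\gamma}(\psi_0-\psi_0*\rho)(Ty).
\]
The function $|\psi_0-\psi_0*\rho|$ is bounded and rapidly decreasing. It therefore has a Schwartz majorant $\varphi_2$ with compact spectrum: take a weighted sum of the integer translates of one nonnegative function of this kind. Next, $|\mu_{j\ell}(h)|\le C\sum_{|n|\le d}|\hat w_j(\ell+n)|^2$, so $|\nu_h^A|\le C\nu_1^{3A}$. Applying (\ref{core}) to $\nu_1^{3A}$ and $\varphi_2(T\cdot)$, we get
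\[
\limsup_{k\to\infty}\int|\psi-\psi*\rho_{1/T}|\,d|\nu_h^A|
\le\frac CT\Big(A+\sum_{1\le r\le CT}r^{-\frac12}\Big).
\]
The right side tends to zero as $T\to\infty$. Since (\ref{core}) holds for $\psi*\rho_{1/T}$, the claim follows.

Now let $k\to\infty$ and then $A\to\infty$ in (\ref{reduce}). The term $r=0$ vanishes, and $\tilde\rho(W_0rL_{pq})=0$ for $r\ne0$. Inside the mean we may replace $h$ by $h_p$, because the exponential has period $2\pi/p$. Thus, up to $o(1)$, the left side of (\ref{reduce}) equals
\[
\frac d{dt}\sum_{\PP_d}\frac{\beta_{pq}}\pi\sum_{r\ne0}\frac{2^\gamma\Gamma(\gamma+1)}{(irL_{pq})^{\gamma+1}}
\Big(\frac{\pi\beta_{pq}}{|r|p}\Big)^{\frac12}e^{i\pi\,\mathrm{sgn}(r)/4}\,i^{rp}\big\langle e^{irL_{pq}(k+th_p)}\big\rangle .
\]
By (\ref{Epq}) this is $\frac d{dt}\G_{th}(k)$, since $h_p=0$ for $p>d$. Integrating in $t$ and adding (\ref{step1}) and (\ref{step2}), we obtain (\ref{main}). \qed

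\section{Boundary concentration and symmetry breaking}

In this section we choose the deformation $h$. We first transfer Theorem \ref{thmA} from Riesz means to sums. Put $k_N=2\sqrt N+1$.

\begin{lem}\label{le5}
Let $h$ be as in Theorem \ref{thmA}, and take $\gamma=1$. Then, as $N\to\infty$,
\[
S_N\big(\Omega_h(1/k_N)\big)\le S_N(B)-k_N^{3/2}\big(\G_h(k_N)+o(1)\big).
\]
\end{lem}

\noindent{\bf Proof.} Write $\Omega=\Omega_h(1/k_N)$ and $\Phi_\Omega(k)=Nk^2-R_1(\Omega,k)$, and define $\Phi_B$ likewise. The maximum of $\Phi_\Omega$ is $S_N(\Omega)$, and it is attained at $\kappa=\sqrt{\lambda_N(\Omega)}$. By domain monotonicity and (\ref{weyl}), $\kappa=k_N+O(1)$. For $k=k_N+O(1)$, Theorem \ref{thmA} with $t=k/k_N$ gives
\begin{equation}\label{Phi}
\Phi_B(k)-\Phi_\Omega(k)=k_N^{3/2}\big(\G_h(k)+o(1)\big).
\end{equation}
In the same range, (\ref{weyl}) gives $\Phi_B'(k)=-k_N^2(k-k_N)+o(k_N^2)$. Hence
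\[
0\le\Phi_\Omega(\kappa)-\Phi_\Omega(k_N)=-\tfrac12k_N^2(\kappa-k_N)^2+o(k_N^2),
\]
and so $\kappa-k_N\to0$. Now use (\ref{Phi}) at $k=\kappa$, the bound $\Phi_B(\kappa)\le S_N(B)$, and the uniform continuity of $\G_h$. \qed\\

\noindent{\bf Proof of Theorem \ref{thmB}.} Let $\eps>0$. Since $E$ is uniformly almost periodic, there is $T$ such that every interval of length $T$ contains a point where $E>E^*-\eps$. By uniform continuity there is a finite set $\Sigma\subset[0,T]$ with
\[
\max_{a\in\Sigma}E(k-a)\ge E^*-2\eps\quad\text{for all }k .
\]
Let $K_n=\sum_{|m|<n}(1-|m|/n)e_m$ be the Fej\'er kernel. For $a\in\Sigma$ take
\[
h=h^{a,n}=a(K_n-1).
\]
This function has mean zero, and it tends to $-a$ at every $\theta\ne0$ as $n\to\infty$. Thus $h_p\to-a$ almost everywhere, for each $p$. Each $E_{pq}$ is bounded and uniformly continuous, so dominated convergence and (\ref{Ebound}) give
\[
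\sup_k\big|\G_{h^{a,n}}(k)-E(k-a)+E(k)\big|\to0\quad\text{as }n\to\infty .
\]
We may therefore fix $n$ such that
\[
\max_{a\in\Sigma}\G_{h^{a,n}}(k)\ge E^*-E(k)-3\eps\quad\text{for all }k .
\]
Apply Theorem \ref{thmA} and Lemma \ref{le5} to these finitely many functions $h^{a,n}$. For large $k$, or large $N$, the corresponding domains are convex and have area $\pi$. Since $\eps$ is arbitrary, (\ref{B1}) and (\ref{B2}) follow. \qed\\

The bump shifts the phases of all short orbits together. For the corollary we use instead a deformation which erases the orbits with a given prime number of vertices and leaves the others unchanged.\\

\noindent{\bf Proof of Corollary \ref{cor}.} {\bf (i):} Let $p$ be an odd prime and $h=a\cos p\theta$. Then $h_p=h$, and $h_{p'}=0$ for all other $p'\ge2$. Also $\langle e^{irL_{pq}h}\rangle=J_0(rL_{pq}a)\to0$ as $a\to\infty$. Hence, uniformly in $k$,
\[
\G_h(k)\to-Z_p(k),\qquad Z_p:=\sum_{q=1}^{p-1}E_{pq}=2\sum_{q<p/2}E_{pq}.
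\]
By Theorem \ref{thmA}, for each fixed $p$,
\begin{equation}\label{gain}
M_\gamma(k)-R_\gamma(B,k)\ge k^{\gamma+\frac12}\big(-Z_p(k)-o(1)\big).
\end{equation}

The lengths $L_{pq}$, with $p$ an odd prime and $q<p/2$, are linearly independent over $\mathbb Q$. Indeed, for fixed $p$ the numbers $2i\beta_{pq}$ are the numbers $\zeta_p^r-\zeta_p^{-r}$ with $1\le r<p/2$, where $\zeta_p=e^{2\pi i/p}$. They are independent because $\zeta_p,\dots,\zeta_p^{p-1}$ are. Given a relation involving several primes, apply the Galois automorphism which inverts $\zeta_p$ and fixes the roots of unity belonging to the other primes. Subtracting shows that the terms belonging to $p$ vanish separately.

Write $Z_p(k)=\mathcal Z_p((L_{pq}k)_{q<p/2})$, where $\mathcal Z_p$ is a continuous function of mean zero on $\T^{(p-1)/2}$. Let $\pi_p$ be the normalized Haar measure of $\{\mathcal Z_p<0\}$. By orthogonality and (\ref{Ebound}),
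\[
C^{-1}p^{-2\gamma-2}\le\|\mathcal Z_p\|_2^2\le\|\mathcal Z_p\|_\infty\|\mathcal Z_p\|_1
\le2\pi_p\|\mathcal Z_p\|_\infty^2\le C\pi_p\,p^{-2\gamma-1}.
\]
So $\pi_p\ge1/(Cp)$, and $\sum_p\pi_p=\infty$. Choose a finite set $\mathcal Q$ of odd primes with $\prod_{p\in\mathcal Q}(1-\pi_p)<\delta$. For small $c>0$, the closed set
\[
\{\mathcal Z_p\ge-2c\ \text{ for all }p\in\mathcal Q\}
\]
has measure less than $\delta$ in the product torus. By Weyl's theorem the line $(L_{pq}k)_{p,q}$ is equidistributed in that torus. So it lies in this set only for $k$ in a set of upper density less than $\delta$. For all other large $k$, (\ref{gain}) gives (i).

{\bf (ii):} By Lemma \ref{le5}, $S_N(B)-I(N)\ge k_N^{3/2}(-Z_p(k_N)-o(1))$ with $\gamma=1$. The sequence $b\sqrt N$ is equidistributed modulo one for every $b\ne0$. By Weyl's criterion, $(L_{pq}k_N)_{p,q}$ is therefore equidistributed in the product torus, and we conclude as in (i). \qed

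\section{Appendix: Proof of Lemma \ref{le4}}

Put $\delta=1/W$ and $\Lambda=kW$, and let $y$ be the distance to $\partial\Omega$. We have
\[
f(\sqrt{-\Delta})=\frac1{2\pi}\int_{-\delta}^\delta\tilde f(\tau)\cos(\tau\sqrt{-\Delta})\,d\tau .
\]
By finite speed of propagation, the diagonal of its kernel equals the constant $\frac1{2\pi}\int_0^\infty f(x)x\,dx=O(\Lambda)$ where $y>\delta$. Where $y<\delta$, it is the same as for the Dirichlet Laplacian of the collar $\{0<y<3\delta\}$.

Since $\langle h\rangle=0$, the perimeter is $2\pi(1+b_0)$ with $b_0=O(k^{-2})$. Let $\vartheta\in\T$ be a boundary parameter proportional to arclength, and let $\kappa$ be the curvature. The metric of the collar is $dy^2+a^2d\vartheta^2$, with
\[
a=1-y+b_0+yb_1(\vartheta),\qquad b_1=1-(1+b_0)\kappa .
\]
Here $\|b_1\|_{C^2}=O(1/k)$, and $\langle b_1\rangle=0$ because the total curvature is $2\pi$. Thus the areas of $\{y>\delta\}$ in $\Omega$ and in $B$ differ by $O(\delta k^{-2})$. This region contributes $O(1/k)$ to the difference of the traces.

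After conjugation by $a^{1/2}$, the collar Laplacian acts in $L^2(d\vartheta\,dy)$ as
\[
H=-\partial_y^2-a^{-\frac12}\partial_\vartheta\,a^{-1}\partial_\vartheta\,a^{-\frac12}-\frac{(\partial_ya)^2}{4a^2}.
\]
Let $H_0$ be the operator for the disk, where $a=1-y$. Write $V=H-H_0=V_1+V_2$, where $V_1$ is the part linear in $b_1$ at $b_0=0$. Both $V_1$ and $V_2$ have the form $v_2\partial_\vartheta^2+v_1\partial_\vartheta+v_0$. The coefficients of $V_1$ have mean zero in $\vartheta$, with $v_1,v_2=O(\delta/k)$ and $v_0=O(1/k)$. Those of $V_2$ are $O(k^{-2})$.

Let $\zeta=k^2+i\Lambda$. The operator $H_0$ commutes with $\partial_\vartheta$ and satisfies $H_0\ge-\partial_\vartheta^2$. So $\|\partial_\vartheta^n(H_0-\zeta)^{-1}\|\le Ck^n/\Lambda$ for $n\le2$, and
\begin{equation}\label{VR}
\|V(H_0-\zeta)^{-1}\|\le CW^{-2},\qquad\|V_2(H_0-\zeta)^{-1}\|\le C\Lambda^{-1}.
\end{equation}
For $0\le s\le1$ let $H_s=(1-s)H_0+sH\ge0$ and
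\begin{equation}\label{Q}
Q_s=\Lambda(H_s-\zeta)^{-1}=Q_0\big(1+sV(H_0-\zeta)^{-1}\big)^{-1}.
\end{equation}
We claim that the Hilbert--Schmidt norm of $Q_0$ satisfies
\begin{equation}\label{HS}
\|Q_0\|_{HS}^2\le Ck\log k .
\end{equation}

To see this, separate variables in the annulus and put $r=e^\xi$. The radial equation at energy $x^2$ is $v''+Pv=0$ with $P=x^2e^{2\xi}-\ell^2$, on an interval of length $O(\delta)$. Where $P\le1$ a solution has at most one zero. Elsewhere its Pr\"ufer angle satisfies $|\phi'-\sqrt P|\le P'/(4P)$. By Sturm's theorem, the number of eigenvalues below $x^2$ with angular momentum $\ell$ is
\[
\frac1\pi\int\sqrt{P_+}\,d\xi+O(\log(2+x)),
\]
and it is zero for $|\ell|>x$. Summing over $\ell$, the counting function of $H_0$ is $c_\delta x^2+O((1+x)\log(2+x))$ with $c_\delta=O(\delta)$. Hence the interval $k^2+\Lambda[n,n+1]$, $n\in\Z$, contains at most $C(1+|n|)^{2/3}k\log k$ eigenvalues. Each of them contributes at most $C/(1+n^2)$ to $\|Q_0\|_{HS}^2$, and (\ref{HS}) follows.

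Now consider $g(u)=f(\sqrt{k^2+\Lambda u})$ for $u\ge-k/W$. It satisfies Schwartz bounds uniformly in $k$ and $W$. Where $x=\sqrt{k^2+\Lambda u}\ge k/2$, this follows from $\partial_u=(\Lambda/2x)\partial_x$. Where $x\le k/2$, evenness of $f$ gives
\[
|g^{(n)}|\le C\Lambda^n\sup_{|x|\le k/2}|f^{(2n)}|\le C(k/W)^{n-\nu},\qquad |u|\le k/W .
\]
Extend $g$ to $\R$ with uniform Schwartz bounds. Then $(u-i)^2g(u)$ is a smooth function of $(u+i)/(u-i)$ on the unit circle. Expanding it in a Fourier series gives
\[
f(\sqrt{H_s})=\sum_{n\in\Z}c_n\,Q_s^2\,(1+2iQ_s)^n,\qquad|c_n|\le C(1+|n|)^{-4},
\]
where $1+2iQ_s$ is unitary.

Let $\mathcal T(s)=\Tr\big(\mathbf 1_{\{y<\delta\}}f(\sqrt{H_s})\big)$. It remains to estimate $\mathcal T(1)-\mathcal T(0)$. By (\ref{VR}) and (\ref{Q}), for $m\le2$,
\[
\|\partial_s^mQ_s\|\le CW^{-2m},\qquad\|\partial_s^mQ_s\|_{HS}\le CW^{-2m}\|Q_0\|_{HS}.
\]
Together with (\ref{HS}), this gives
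\[
|\mathcal T''(s)|\le CW^{-4}\|Q_0\|_{HS}^2\sum_n|c_n|(1+n^2)\le CW^{-4}k\log k .
\]
The derivative $\mathcal T'(0)$ is linear in $V$. It does not change if $V$ is conjugated by a rotation in $\vartheta$, because $H_0$ and $\mathbf 1_{\{y<\delta\}}$ commute with rotations. The average of $V_1$ over all rotations is zero, so only $V_2$ contributes. By (\ref{VR}) and (\ref{HS}),
\[
|\mathcal T'(0)|\le C\Lambda^{-1}k\log k=CW^{-1}\log k .
\]
Taylor's formula completes the proof. \qed

\end{document}
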